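\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\SC}{SC}
\DeclareMathOperator{\topp}{top}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RK}{\textsc{RandomKnockout}}
\newcommand{\SV}{\textsc{SampledVeto}}

\title{Random Draws and Random Samples:\\ Metric-Distortion Bounds Independent of the Number of Candidates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study metric distortion when a mechanism sees only a small part of the voters' preferences, and we answer two open questions of Anagnostides, Fotakis, and Patsilinakos \cite{AFP}.

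First, we show that the ordinary knockout tournament with a uniformly random draw has distortion at most $11$, for any number $m$ of candidates. It uses $m-1$ pairwise majority comparisons, the fewest with which distortion can be finite. With that budget, every deterministic mechanism has distortion at least $2\lceil\log_2 m\rceil+1$. For the random draw we also prove a lower bound of $7$. When $m$ is a power of two, we show that its approximation ratio is $O(\sqrt{\log(1/\delta)})$ with probability $1-\delta$, which is tight.

Second, we determine how many voters must be sampled to elect, with probability $1-\delta$, a candidate of distortion at most $3+\epsilon$. The answer is $\Theta(\log(1/\delta)/\epsilon^2)$ for every $m\geq2$, and each sampled voter only has to name one candidate.
\end{abstract}

\section{Introduction}

In the metric distortion framework of Anshelevich et al.\ \cite{ABP}, voters and candidates are points in an unknown metric space, and each voter prefers nearer candidates to farther ones. A mechanism sees only ordinal information. It is judged by the ratio between the social cost of its winner and the smallest social cost of any candidate. Given complete rankings, the best ratio that a deterministic mechanism can guarantee is $3$ \cite{GHS}.

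Complete rankings are rarely available when there are many candidates or many voters, and two shortcuts are common. One is to hold a few head-to-head votes, typically as a knockout tournament. The other is to consult a random sample of the electorate. Anagnostides, Fotakis, and Patsilinakos \cite{AFP} analyzed both. They showed that a knockout tournament on $m$ candidates with arbitrary pairings has distortion $\Theta(\log m)$. They also showed that $O((m+\log(1/\delta))/\epsilon^2)$ sampled voters give distortion $3+\epsilon$ with probability $1-\delta$. Both guarantees deteriorate with $m$, and the authors asked whether random pairings improve the first and what the right dependence on $m$ is in the second. The common question is this:

\begin{quote}
\textit{Must these two shortcuts become less effective as the number of candidates grows?}
\end{quote}

We show that in both cases the dependence on $m$ disappears.

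\subsection{Contributions \& Techniques}

Our first result concerns the knockout tournament in which the survivors of each round are paired uniformly at random, and each match is decided by majority vote.

\begin{theorem}\label{thm:intro-ko}
The random knockout tournament elicits $m-1$ pairwise comparisons and has distortion at most $11$.
\end{theorem}

The number of comparisons is optimal, since fewer lead to unbounded distortion \cite{AFP}. The distortion is within a constant factor of optimal even among mechanisms that see the outcomes of all $\binom m2$ comparisons, for which the best value is $4$ \cite{FL}. Randomness is essential: every deterministic mechanism with $m-1$ comparisons, adaptive or not, has distortion at least $2\lceil\log_2m\rceil+1$ (Proposition~\ref{prop:det}).

The theorem follows from a fact about arbitrary tournaments. For every fixed player $b$, the shortest chain of victories leading from the champion to $b$ has expected length at most $5$.

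The difficulty is that the best surviving candidate can get slightly worse in each of the $\log m$ rounds. We compare a group of good candidates with a group of much worse ones, and track the share of the latter within the union of the two. This share is a supermartingale. Moreover, the best survivor can only be eliminated by another good candidate, and if good candidates are common enough to make this likely, then they also eliminate bad ones at a proportional rate. Each step of deterioration therefore costs the bad group a constant factor.

We do not determine the exact distortion: our lower bound is $7$ (Proposition~\ref{prop:seven}). When $m$ is a power of two, we do determine the order of the tail (Theorem~\ref{thm:tail} and Proposition~\ref{prop:tail}).

Our second result settles the sample complexity up to a constant factor.

\begin{theorem}\label{thm:intro-sample}
For every $m\geq2$, a sample of $\Theta(\log(1/\delta)/\epsilon^2)$ voters is necessary and sufficient to elect, with probability $1-\delta$, a candidate of distortion at most $3+\epsilon$.
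\end{theorem}

The lower bound is from \cite{AFP}, and the upper bound is our contribution. The guarantee holds for all metrics consistent with the full profile at once, so the metric may be chosen after the winner is known.

Our mechanism runs the \textsc{PluralityVeto} rule of Kizilkaya and Kempe \cite{KK} on a sample and stops it slightly early. A union bound over the sampled candidates would already remove the dependence on $m$, at the cost of an extra $\log(1/\epsilon)$ factor. We avoid this loss through a change of measure. A bad candidate is exponentially more likely to survive a slightly more lenient process than the real one, and the lenient process still has few survivors in total.

\subsection{Related Work}

The work closest to ours is \cite{AFP}. The link between distortion and paths in the majority tournament is due to Anshelevich et al.\ \cite{ABP} and Kempe \cite{Kempe}. Frank and Lederer \cite{FL} showed that the link is exact, and deduced that $4$ is the optimal distortion of a randomized rule that sees the entire tournament.

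Finding a vertex that reaches all others by short paths has its own literature. For paths of length two, which give distortion $5$, Shen, Sheng, and Wu \cite{SSW} proved deterministic bounds of $\Omega(m^{4/3})$ and $O(m^{3/2})$ queries; see \cite{ILM} for a recent account. Ajtai et al.\ \cite{AFHN} treated longer paths. Randomized algorithms reach constant length with $O(m)$ queries \cite{AFHN,MPSS}. These algorithms keep comparing candidates that have already lost, which a budget of $m-1$ does not allow. Fischer, Procaccia, and Samorodnitsky \cite{FPS} showed that the winner distribution of a random balanced voting tree can oscillate among three cyclically ordered classes. Our lower bound of $7$ uses the same kind of instance.

On the sampling side, Gross et al.\ \cite{GAX} and Fain et al.\ \cite{FGMP} bound the first and second moments of the approximation ratio using few voters. Frank and Peters \cite{FP} use a poll of first choices to guide approval voting. Chooi et al.\ \cite{CGPSZ} use sampling to approximate the proportional veto core with infinitely many alternatives, so the idea of applying a veto procedure to sampled voters and alternatives is not new. We build on the matching criterion of Gkatzelis, Halpern, and Shah \cite{GHS} and the veto process of \cite{KK}.

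\paragraph{Broader Context.}
With complete rankings, and with the ratio measured only in expectation, randomized rules can beat $3$ \cite{CRWW}. The optimal constant is known to lie between $2.11$ and $2.14$ \cite{CR,CFHRWY}. Rules that see all pairwise margins are studied in \cite{CRTW}.

\section{Preliminaries}

There is a set $V$ of $n$ voters and a set $C$ of $m$ candidates. They lie in a space with metric $d$, and we allow several of them to share a location. Voter $i$ has a ranking $\succ_i$ of $C$, with first choice $\topp(i)$. The metric is \emph{consistent} with the rankings if $a\succ_i c$ implies $d(i,a)\leq d(i,c)$. The \emph{social cost} of a candidate $a$ is $\SC(a)=\sum_{i\in V}d(i,a)$.

The \emph{distortion of a candidate} $a$ in a given profile is the supremum of $\SC(a)/\min_c\SC(c)$ over consistent metrics. The \emph{distortion of a mechanism} with winner $w$ is the supremum of $\E[\SC(w)]/\min_c\SC(c)$ over profiles and consistent metrics.

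The \emph{majority tournament} $T$ has an edge $(a,c)$ if a majority prefers $a$ to $c$, with ties broken arbitrarily. We then say that $a$ \emph{beats} $c$.

\begin{lemma}[\cite{Kempe}]\label{lem:kempe}
If $T$ has a directed path with $\ell$ edges from $a$ to $b$, then $\SC(a)\leq(2\ell+1)\SC(b)$ in every consistent metric.
\end{lemma}

\begin{definition}
A \emph{level function} for $T$ is a map $\lambda:C\to\{0,1,2,\dots\}$ with minimum $0$, such that $\lambda(a)\leq\lambda(c)+1$ whenever $a$ beats $c$.
\end{definition}

Thus, when two levels differ by at least two, the lower one wins. The main example is $\lambda(a)=\min\{\mathrm{dist}_T(a,b),m\}$ for a fixed candidate $b$.

Our lower bounds use the following converse of Lemma~\ref{lem:kempe}. It is essentially contained in \cite{FL}, and we include a proof for completeness.

\begin{lemma}\label{lem:realize}
Let $\lambda$ be a level function for a tournament $T$, and let $\epsilon>0$. There is a profile with majority tournament $T$ and no tied votes, and a consistent metric, such that $\SC(a)/\min_c\SC(c)\geq2\lambda(a)+1-\epsilon$ for every $a$.
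\end{lemma}

\begin{proof}
Take three locations $v_1,v_2,v_3$. Join each candidate $a$ to them by edges of lengths $2\lceil\lambda(a)/2\rceil$, $2\lfloor\lambda(a)/2\rfloor+1$ and $R$, respectively, where $R$ exceeds all other lengths. The first two lengths differ by $1$ and sum to $2\lambda(a)+1\geq1$, so every edge is a shortest path. We use the shortest-path metric.

Place $N$ voters at each of $v_1$ and $v_2$. They break ties between different levels in favor of the higher level, and the two groups order each level in opposite ways. These $2N$ voters split evenly on every pair whose levels differ by at most one. On every other pair they all agree with $T$.

At $v_3$, place a fixed profile whose strict majority relation is $T$ \cite{McG}. The combined profile has majority tournament $T$, and $\SC(a)=N(2\lambda(a)+1)+O(1)$. Let $N\to\infty$.
\end{proof}

\section{Pairwise Comparisons under Random Pairings}

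We study the knockout mechanism of \cite{AFP} with uniformly random pairings.

\begin{center}
\fbox{\parbox{0.92\textwidth}{
\RK{} Mechanism\\
\textbf{Input}: Candidates $C$, access to the edges of $T$\\
\textbf{Output}: Winner $w\in C$
\begin{enumerate}
\item Set $S:=C$.
\item While $|S|>1$, choose $\lfloor|S|/2\rfloor$ disjoint pairs in $S$ uniformly at random, and delete the loser of each pair. An unpaired candidate has a \emph{bye}.
\item Return the remaining candidate.
\end{enumerate}}}
\end{center}

Each comparison deletes one candidate, so there are exactly $m-1$ comparisons. When $m$ is a power of two, the mechanism is equivalent to placing the candidates in a balanced bracket in uniformly random order.

\subsection{Constant Distortion}

\begin{theorem}\label{thm:level}
For every tournament, every level function $\lambda$, and every integer $j\geq0$, the winner of \RK{} satisfies
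\[
\PP[\lambda(w)\geq j+3]\leq(2/3)^j.
\]
\end{theorem}

Fix $j$. Call a candidate \emph{low} if its level is at most $j$, and \emph{high} if its level is at least $j+3$. For a set of survivors with $a$ low and $h$ high members, define
\[
Y=\begin{cases}h/(a+h)&\text{if }h>0,\\0&\text{if }h=0.\end{cases}
\]
Primes denote values after the next round. The following lemma compares the drift of $Y$ with the danger that a low candidate faces from other low candidates.

\begin{lemma}\label{lem:drift}
Condition on a set of survivors with $a,h\geq1$. Let $u=a+h$, let $q$ be the probability that two given survivors are paired, and put $\Delta=\frac{qah}{2(u-1)}$. Then:
\begin{enumerate}
\item[(i)] $\E[Y']\leq Y-\Delta$.
\item[(ii)] For every low survivor $x$, $\ \E\big[Y'\cdot\mathbf 1\{x\text{ is paired with a low candidate}\}\big]\leq2\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be the set of low and high survivors. Given a pairing, a \emph{double} is a pair contained in $U$. A \emph{single} is a member of $U$ that has a bye or an opponent of level $j+2$. Singles and doubles are called \emph{slots}. Let $N$ be the number of slots, $D$ the number of doubles, and $Z$ the number of slots all of whose members are high.

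A high candidate loses to every opponent of level at most $j+1$. Hence at most $Z$ high candidates survive the round. A low candidate beats every opponent of level at least $j+2$. Hence each of the other $N-Z$ slots produces a low survivor. It follows that
\begin{equation}\label{eq:slots}
Y'\leq Z/N\ \text{ if }N\geq1,\qquad Y'=0\ \text{ if }N=0.
\end{equation}
Note also that $N\leq u-1$ whenever $D\geq1$.

(i) Draw a pairing, and then permute the members of $U$ uniformly at random. The result is again a uniform pairing, with the same $N$ and $D$. Condition on the pairing before the permutation. A given single is then high with probability $Y$, and a given double is entirely high with probability
\[
\frac{h(h-1)}{u(u-1)}=Y\Big(1-\frac{a}{u-1}\Big).
\]
By \eqref{eq:slots}, when $N\geq1$ the conditional expectation of $Y'$ is at most
\[
Y\Big(1-\frac DN\cdot\frac a{u-1}\Big)\leq Y\Big(1-\frac{Da}{(u-1)^2}\Big).
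\]
The last bound also holds when $N=0$. Substituting $\E[D]=qu(u-1)/2$ and $Yu=h$ gives (i).

(ii) Condition on $x$ being paired with a particular low candidate $z$, and permute only the $u-2$ members of $U\setminus\{x,z\}$. The slot $\{x,z\}$ is not high. Each of the other $N-1$ slots is entirely high with probability at most $h/(u-2)$. Since $N\leq u-1$, the conditional expectation of $Y'$ is at most
\[
\frac{N-1}{N}\cdot\frac h{u-2}\leq\frac h{u-1}.
\]
There are $a-1$ choices of $z$, each with probability $q$. The total is at most $q(a-1)h/(u-1)\leq2\Delta$.
\end{proof}

If $h=0$, then $Y'=Y=0$. If $a=0<h$, then $Y'\leq1=Y$. Together with part (i), this shows that \emph{$Y$ is a supermartingale}.

\begin{proof}[Proof of Theorem~\ref{thm:level}]
Let $\mu$ be the smallest level among the survivors. It never decreases. It increases by at most one per round, because a candidate of level $\mu$ can only lose to one of level at most $\mu+1$. We claim that
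\[
\Phi=Y\cdot(2/3)^{\max\{j-\mu,0\}}
\]
is a supermartingale. If $\mu\geq j$ or $h=0$, this follows from the same property of $Y$.

Suppose that $\mu<j$ and $h\geq1$, and fix a survivor $x$ of level $\mu$. If $\mu$ increases, then $x$ has lost to a candidate of level $\mu+1\leq j$, which is low. In that event the second factor of $\Phi$ is multiplied by $3/2$. Lemma~\ref{lem:drift} now gives
\[
\E[\Phi']=(2/3)^{j-\mu}\Big(\E[Y']+\tfrac12\,\E\big[Y'\cdot\mathbf 1\{\mu'=\mu+1\}\big]\Big)
\leq(2/3)^{j-\mu}(Y-\Delta+\Delta)=\Phi.
\]

Initially $\mu=0$, so $\Phi\leq(2/3)^j$. At the end, $\Phi=1$ if $\lambda(w)\geq j+3$, and $\Phi=0$ otherwise. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-ko}]
Fix a consistent metric and an optimal candidate $b$. Let $\lambda(a)=\min\{\mathrm{dist}_T(a,b),m\}$. The winner reaches every candidate along elicited edges, so $\lambda(w)=\mathrm{dist}_T(w,b)$. By Theorem~\ref{thm:level},
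\[
\E[\lambda(w)]=\sum_{\ell\geq1}\PP[\lambda(w)\geq\ell]\leq2+\sum_{j\geq0}(2/3)^j=5.
\]
Lemma~\ref{lem:kempe} then yields $\E[\SC(w)]\leq11\SC(b)$.
\end{proof}

The proof of Theorem~\ref{thm:level} never uses the outcome of a match between equal or adjacent levels. An adversary who sees all past and current pairings may therefore decide these matches.

This covers the model of Ajtai et al.\ \cite{AFHN}, where items have real values and comparisons between values at distance at most $1$ are arbitrary. Take the level of an item to be its distance from the maximum, rounded up. The random knockout then has expected additive error at most $5$, using $m-1$ comparisons.

\subsection{A Sharp Tail Bound}

Large levels are much less likely than Theorem~\ref{thm:level} suggests.

\begin{theorem}\label{thm:tail}
Let $m$ be a power of two. For every level function and every integer $j\geq3$,
\[
\PP[\lambda(w)\geq3j+4]\leq2^{-j(j-3)}+e^{-2^j}.
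\]
Consequently, for every consistent metric and every $\delta\in(0,1/2]$, with probability at least $1-\delta$ we have $\SC(w)\leq O(\sqrt{\log(1/\delta)})\cdot\min_c\SC(c)$.
\end{theorem}

\begin{proof}
Let $\eta=2^{-j}\leq1/8$. Call a set of survivors \emph{sparse} if less than an $\eta$ fraction of its members have level at most $j+1$. We bound the probability of two cases.

\paragraph{Case I: the survivors are sparse at all times.}
The winner then has level above $j+1$. So for each $i=0,\dots,j-1$, the minimum level rises from $i$ to $i+1$ while the survivors are sparse. We show that each rise has conditional probability at most $8\eta$.

Start from a sparse set with minimum level $i<j$. Let $x_t$ be the fraction of survivors of level $i+1$ after $t$ more rounds. Let $\rho$ be the first time at which the set is not sparse or its minimum level exceeds $i$.

A candidate of level $i+1$ can only lose to a candidate of level at most $j+1$. For $t<\rho$, it meets one with probability at most $\eta$. The population halves in each round, so
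\[
\E[x_{t+1}\mid\text{history}]\geq2(1-\eta)x_t\geq\tfrac32x_t\qquad(t<\rho).
\]
Also $x_\rho\leq2x_{\rho-1}\leq2\eta$. Summing the increments gives $\E\big[\sum_{t<\rho}x_t\big]\leq4\eta$.

For the minimum level to rise at time $t$, a fixed survivor of level $i$ must meet one of level $i+1$. This has probability at most $2x_t$. The total is at most $8\eta$, as claimed. Hence Case I has probability at most $(8\eta)^j=2^{-j(j-3)}$.

\paragraph{Case II: the survivors are not sparse at some time.}
Condition on the first such set. If a sub-bracket with at most $2j$ rounds contains a candidate of level at most $j+1$, then its winner has level at most $3j+1$. In particular, $\lambda(w)\leq3j+1$ if at most $2j$ rounds remain.

Otherwise, play $2j$ more rounds. Each survivor has then won a sub-bracket on a uniformly random subset of size $2^{2j}$. So the expected fraction of survivors with level above $3j+1$ is at most $(1-\eta)^{2^{2j}}\leq e^{-2^j}$.

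Define $Y$ with threshold $3j+1$ in place of $j$. It is at most the fraction just bounded. It is a supermartingale, and it ends at $1$ if $\lambda(w)\geq3j+4$. So this event has conditional probability at most $e^{-2^j}$.

\medskip
The statement about social cost follows from Lemma~\ref{lem:kempe}.
\end{proof}

\subsection{Lower Bounds}

We first show that the quadratic exponent in Theorem~\ref{thm:tail} is the right one.

\begin{proposition}\label{prop:tail}
Let $m=2^k$, $1\leq\ell\leq k$, and $\epsilon>0$. On some instance, \RK{} has ratio at least $2\ell+1-\epsilon$ with probability at least $2^{-\ell(\ell+1)/2}$.
\end{proposition}

\begin{proof}
Take candidates $b_0,\dots,b_\ell$ with $\lambda(b_i)=i$, and give level $\ell+2$ to all others. Let $b_{i+1}$ beat $b_i$. In every other match between distinct levels, let the lower level win.

Suppose that, for each $i\geq1$, candidate $b_i$ lies in the sub-bracket that meets the sub-bracket of $b_0$ in round $k-\ell+i$. Then $b_1$ eliminates $b_0$, $b_2$ eliminates $b_1$, and so on, until $b_\ell$ wins. This placement has probability at least $\prod_{i=1}^{\ell}2^{-(\ell-i+1)}$. Apply Lemma~\ref{lem:realize}.
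\end{proof}

\begin{proposition}\label{prop:seven}
The distortion of \RK{} is at least $7$.
\end{proposition}

\begin{proof}
Fix $\alpha\in(0,1)$ and an integer $K$, and let $m=2^k\to\infty$. There is one candidate $b$ of level $0$. There are $\lceil\alpha m\rceil$ candidates of level $2$ and $K$ of level $3$. All others have level $1$. Between adjacent levels the higher one wins, and between nonadjacent levels the lower one wins.

Call $b$ and the candidates of level $3$ \emph{special}. A sub-bracket with no special candidate is won by level $2$ whenever it contains that level.

Call the sub-brackets with $\lfloor k/2\rfloor$ rounds \emph{blocks}. With probability $1-o(1)$, the special candidates lie in distinct blocks, and each half of each block contains a candidate of level $2$. Every block then has a half won by level $2$, so no block is won by level $1$.

With probability $1-\alpha-o(1)$, candidate $b$ loses its first match. When all of these events occur, the champion has level $3$ provided that some candidate of level $3$ wins its block.

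Such a candidate wins its block if each sub-bracket that supplies one of its opponents there contains level $2$. These sub-brackets have sizes $1,2,4,\dots$. Condition on the positions of the special candidates. As $m\to\infty$, any fixed number of other positions receive level $2$ independently, each with probability $\alpha$. Moreover, $2^i$ such positions all miss level $2$ with probability at most $(1-\alpha)^{2^i}$, which is summable. So the probability that all $K$ candidates fail this condition tends to $(1-c)^K$, where
\[
c=\prod_{i\geq0}\big(1-(1-\alpha)^{2^i}\big)>0.
\]
Thus $\PP[\lambda(w)=3]\geq1-\alpha-(1-c)^K-o(1)$. Take $\alpha$ small and then $K$ large, and apply Lemma~\ref{lem:realize}.
\end{proof}

Finally, the bound $2\lceil\log_2m\rceil+1$ of \cite{AFP} cannot be improved without randomness. The proof is an adversary argument in the style of \cite{SSW,AFHN}.

\begin{proposition}\label{prop:det}
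Every deterministic mechanism that elicits at most $m-1$ edges has distortion at least $2\lceil\log_2m\rceil+1$.
\end{proposition}

\begin{proof}
Assume that no query is repeated. If a queried pair contains a candidate that has already lost, let such a candidate lose again. Otherwise, let the candidate with the deeper tree of past victories lose.

Suppose that the winner $w$ reaches everyone in the elicited graph. That graph is then a tree rooted at $w$, so nobody lost twice, and every query joined two undefeated candidates. Joining trees of depths $h_1$ and $h_2$ produced depth $\max\{h_1,h_2\}+1$. By induction, a tree of depth $h$ has at most $2^h$ members.

Whether or not $w$ reaches everyone, some candidate $b$ is therefore at distance at least $\lceil\log_2m\rceil$ from $w$ in the elicited graph, possibly infinite. Let $\lambda(a)$ be the distance from $a$ to $b$ in that graph, capped at $m$. Orient the unqueried pairs so that lower levels beat higher ones. Then $\lambda$ is a level function, and Lemma~\ref{lem:realize} applies.
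\end{proof}

\section{Sampling with Optimal Complexity}

We now allow the mechanism to question voters drawn independently and uniformly from $V$. Here too the guarantee must hold with high probability, but it concerns the worst-case distortion of the elected candidate. We recall the known lower bound.

\begin{proposition}[\cite{AFP}]\label{prop:sample-lb}
For sufficiently small $\epsilon$ and $\delta$, electing a candidate of distortion at most $3+\epsilon$ with probability $1-\delta$ requires $\Omega(\log(1/\delta)/\epsilon^2)$ samples in the worst case, even for $m=2$.
\end{proposition}

The bound extends to larger $m$ by adding candidates whom every voter ranks last. The following mechanism matches it. Its parameters are an integer $s$ and a number $\gamma\in(0,1)$ such that $\gamma s$ is an integer.

\begin{center}
\fbox{\parbox{0.92\textwidth}{
\SV{} Mechanism\\
\textbf{Input}: Sample access to $V$, parameters $s$ and $\gamma$\\
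\textbf{Output}: Winner $w\in C$
\begin{enumerate}
\item Sample $s$ voters. Each creates a \emph{token} labeled with her first choice.
\item Sample $(1-\gamma)s$ more voters, called \emph{vetoers}. Each in turn deletes one token whose label she likes least among those remaining.
\item Return the label of a uniformly random token among the $\gamma s$ survivors.
\end{enumerate}}}
\end{center}

Besides the sample, the only randomness is one index in $\{1,\dots,\gamma s\}$, which can be drawn before any preference is seen.

\begin{theorem}\label{thm:sample}
Let $\epsilon\in(0,1]$ and $\delta\in(0,1/2]$. Set $\gamma=1/\lceil20/\epsilon\rceil$ and $s=\lceil\ln(20/\delta)\rceil/\gamma^2$. Then \SV{} samples at most $2s=O(\log(1/\delta)/\epsilon^2)$ voters. With probability at least $1-\delta$, its winner has distortion at most $3+\epsilon$.
\end{theorem}

\subsection{Bad Candidates}

Let $\pi$ be the distribution of the first choice of a random voter. For a candidate $a$ and a set $S\subseteq V$, let
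\[
B_a(S)=\{c\in C:a\succeq_i c\text{ for some }i\in S\}.
\]
Call $a$ \emph{bad} if some $S\subseteq V$ satisfies
\begin{equation}\label{eq:bad}
|S|/n-\pi(B_a(S))>4\gamma.
\end{equation}
The next lemma is an approximate form of the matching criterion of \cite{GHS}. A similar estimate appears in \cite{AFP}.

\begin{lemma}\label{lem:hall}
If $\gamma\leq1/20$ and $a$ is not bad, then $a$ has distortion at most $3+20\gamma$.
\end{lemma}

\begin{proof}
Form a bipartite graph on two copies of $V$, joining $i$ to $i'$ when $a\succeq_i\topp(i')$. A set $S$ on the first side has $n\pi(B_a(S))\geq|S|-4\gamma n$ neighbors. By the defect form of Hall's theorem, there is a matching with at least $(1-4\gamma)n$ edges.

Fix a consistent metric and a candidate $b$. For each matched pair $(i,i')$,
\[
d(i,a)\leq d(i,\topp(i'))\leq d(i,b)+d(b,i')+d(i',\topp(i'))\leq d(i,b)+2d(i',b).
\]
In particular $d(a,b)\leq2d(i,b)+2d(i',b)$. Summing over the matching gives $(1-4\gamma)n\,d(a,b)\leq4\SC(b)$.

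For an unmatched voter $i$, use $d(i,a)\leq d(i,b)+d(a,b)$. Altogether,
\[
\SC(a)\leq3\SC(b)+4\gamma n\,d(a,b)\leq\Big(3+\frac{16\gamma}{1-4\gamma}\Big)\SC(b)\leq(3+20\gamma)\SC(b).\qedhere
\]
\end{proof}

\subsection{A Change of Measure}

For the analysis, give each token an independent uniform \emph{tag} in $[0,1]$. Every voter orders tokens first by label and then by tag. This does not change the distribution of the surviving labels. Tokens are now drawn from the atomless distribution $\tilde\pi=\pi\times\mathrm{Unif}[0,1]$, and a vetoer deletes her unique worst token. If no token remains, she does nothing.

\begin{observation}\label{obs:mono}
A surviving token still survives if we add tokens or omit vetoers.
\end{observation}

\begin{proof}
It suffices to check that one veto preserves an inclusion $R\subseteq R'$ between sets of tokens. If the worst token of $R'$ lies in $R$, then it is deleted from both sets. Otherwise, $R'$ still contains all of $R$ after the deletion.
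\end{proof}

For $\alpha,\beta>0$, consider the following experiment. Tokens form a Poisson process of intensity $\alpha\tilde\pi$. Independently, vetoers form a Poisson process on $V\times[0,1]$ with uniform intensity of total mass $\beta$, and they act in the order of their second coordinates. Add one fixed token $x$ at the start, and let $f_x(\alpha,\beta)$ be the probability that it survives.

We compare the natural intensities with slightly more lenient ones:
\[
\alpha=s,\qquad\beta=(1-\gamma)s,\qquad\alpha^*=e^{\gamma}\alpha,\qquad\beta^*=e^{-\gamma}\beta.
\]
The lenient experiment is the same for every bad candidate, although the sets in \eqref{eq:bad} differ. This is what replaces the union bound.

\begin{lemma}\label{lem:tilt}
If the label of $x$ is bad, then $f_x(\alpha,\beta)\leq e^{-3\gamma^2s/2}f_x(\alpha^*,\beta^*)$.
\end{lemma}

\begin{proof}
Let $a$ be the label of $x$, and let $S$ satisfy \eqref{eq:bad}. Write $B=B_a(S)$ and $\sigma=|S|/n$. Let $N_B$ be the number of tokens other than $x$ with label in $B$, and let $N_S$ be the number of vetoers from $S$.

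If $x$ survives, then every vetoer from $S$ deletes a token that she ranks below $x$. The label of that token lies in $B$. Hence the survival of $x$ implies $N_B\geq N_S$.

We change the intensities in two steps. First, multiply the intensity of tokens with labels \emph{outside} $B$ by $e^\gamma$, and that of vetoers \emph{outside} $S$ by $e^{-\gamma}$. This can be realized by adding tokens and omitting vetoers. By Observation~\ref{obs:mono}, the survival probability does not decrease.

Second, apply the same factors to tokens with labels in $B$ and to vetoers from $S$. The result is the experiment with intensities $(\alpha^*,\beta^*)$. The likelihood ratio of this second step is
\[
e^{\gamma(N_B-N_S)}\exp\Big(\beta\sigma(1-e^{-\gamma})-\alpha\pi(B)(e^\gamma-1)\Big).
\]
When $x$ survives, the first factor is at least $1$. Since $1-e^{-\gamma}\geq\gamma-\gamma^2/2$ and $e^\gamma-1\leq\gamma+\gamma^2$, the exponent in the second factor is at least
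\[
\gamma s\big(\sigma-\pi(B)\big)-\tfrac52\gamma^2s\geq\tfrac32\gamma^2s.
\]
So the second step multiplies the survival probability by at least $e^{3\gamma^2s/2}$.
\end{proof}

\begin{lemma}\label{lem:few}
If $\gamma^2s\geq1$, then $\int f_x(\alpha^*,\beta^*)\,d\tilde\pi(x)\leq5\gamma$.
\end{lemma}

\begin{proof}
Run the lenient experiment without the added token. Let $N$ and $M$ be the numbers of tokens and vetoers. Exactly $\max\{N-M,0\}$ tokens survive. Since the tokens are exchangeable and $k\,\PP[N=k]=\alpha^*\PP[N=k-1]$,
\[
\alpha^*\int f_x(\alpha^*,\beta^*)\,d\tilde\pi(x)=\E[\max\{N-M,0\}]\leq\alpha^*-\beta^*+\sqrt{\alpha^*+\beta^*}.
\]
The inequality uses $\mathrm{Var}(N-M)=\alpha^*+\beta^*$. After division by $\alpha^*$, the right side is at most
\[
1-(1-\gamma)e^{-2\gamma}+\sqrt{2/s}\leq3\gamma+\sqrt2\,\gamma\leq5\gamma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
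Let $g_x(k,r)$ be the probability that $x$ survives among $k$ other random tokens and $r$ random vetoers. By Observation~\ref{obs:mono}, it is nondecreasing in $k$ and nonincreasing in $r$. The numbers $\alpha$ and $\beta$ are integers, and a Poisson variable with integer mean has that mean as a median. So with probability at least $1/4$, the Poisson experiment has at least $s$ other tokens and at most $(1-\gamma)s$ vetoers. Therefore
\[
g_x\big(s-1,(1-\gamma)s\big)\leq4f_x(\alpha,\beta).
\]

The mechanism has $s$ exchangeable tokens and picks one of $\gamma s$ survivors uniformly. By Lemmas~\ref{lem:tilt} and~\ref{lem:few},
\begin{align*}
\PP[w\text{ is bad}]
&=\frac1\gamma\int_{x\text{ has a bad label}}g_x\big(s-1,(1-\gamma)s\big)\,d\tilde\pi(x)\\
&\leq\frac4\gamma\,e^{-3\gamma^2s/2}\int f_x(\alpha^*,\beta^*)\,d\tilde\pi(x)
\ \leq\ 20\,e^{-3\gamma^2s/2}\ \leq\ \delta.
\end{align*}
If $w$ is not bad, Lemma~\ref{lem:hall} bounds its distortion by $3+20\gamma\leq3+\epsilon$.
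\end{proof}

Together with Proposition~\ref{prop:sample-lb}, this proves Theorem~\ref{thm:intro-sample}.

\section{Open Problems}

We have placed the distortion of \RK{} between $7$ and $11$, and we conjecture that it equals $7$. Our upper bound lets an adaptive adversary decide all close matches, so a sharper proof may need to use the fact that the tournament is fixed before the draw. It is also open whether some other way of spending exactly $m-1$ comparisons does better.

For deterministic mechanisms with more than $m-1$ comparisons, our results do not improve the trade-offs of \cite{SSW,AFHN}. In particular, we do not determine how many comparisons are needed for distortion $5$.

\end{document}
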